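# Shifting subspaces: a short proof of the Erdős matching theorem for vector spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a family of subspaces of $\mathbb F_q^n$ can be replaced by a shifted family of sets whose matching number is no larger and whose $q$-weight is at least the size of the original family. This gives one short proof of all three parts of the main theorem of Feng, Shangguan, Yang and Zhang, including the extremal families. The same proof gives their conjectured bound for all parameters, recently established by Iarovikova and Kupavskii. The only outside result used is the Kruskal–Katona theorem for sets, and it is needed only for the equality cases.

## 1. Introduction

Let $V$ be an $n$-dimensional space over $\mathbb F_q$, and let ${n\brack k}$ be the number of its $k$-subspaces. For a family $\mathcal F$ of $k$-subspaces, $\nu(\mathcal F)$ is the largest number of members whose sum is direct. For a family of sets, $\nu$ is the largest number of pairwise disjoint members. Throughout, $k,s\ge1$ and
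$$n>N:=(s+1)k-1 .$$

Two natural families have $\nu\le s$. The family $\mathcal A_q$ consists of all $k$-subspaces of a fixed $N$-space. The family $\mathcal B_q$ consists of all $k$-subspaces meeting a fixed $s$-space nontrivially. By the product formula and the $q$-Pascal rule, their sizes are
$$A={N\brack k}=\sum_{i=0}^{s-1}q^{ik}{N\brack k-1},\qquad
B={n\brack k}-q^{sk}{n-s\brack k}=\sum_{i=0}^{s-1}q^{ik}{n-1-i\brack k-1}.\tag{1}$$

**Theorem 1.** *Let $\mathcal F$ be a family of $k$-subspaces of $V$ with $\nu(\mathcal F)\le s$.*

*(a) If $n<N+s$, then $|\mathcal F|\le A$, with equality only if $\mathcal F$ is of the form $\mathcal A_q$.*

*(b) If $n\ge N+s$, then $|\mathcal F|\le B$. Unless $(s,n)=(1,2k)$, equality holds only if $\mathcal F$ is of the form $\mathcal B_q$.*

### Previous results

Feng, Shangguan, Yang and Zhang [1] conjectured that the maximum of $|\mathcal F|$ is $\max(A,B)$. Their main theorem [1, Theorem 1.3] has three parts.

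- **(i)** For $k=2$ the maximum is $\max(A,B)$, and every extremal family is of the form $\mathcal A_q$ or $\mathcal B_q$.
- **(ii)** Always $|\mathcal F|\le\frac{q^{sk}-1}{q^k-1}{n-1\brack k-1}$. For $n=N+1$ the maximum is $A$, and if $s\ge2$ only $\mathcal A_q$ attains it.
- **(iii)** For $n\ge(2s+1)k-s+1$ the maximum is $B$, and only $\mathcal B_q$ attains it.

Each part has its own proof in [1]. Part (i) rests on Lovász's minimax theorem for matroid matchings [3]. Part (ii) uses a high-dimensional Hoffman bound [4], the spectrum of the $q$-Kneser graph, and a theorem of Chowdhury and Patkós [5]. Part (iii) is an induction starting from the Erdős–Ko–Rado theorem for vector spaces [6, 7].

Iarovikova and Kupavskii [2] then proved the whole conjecture, with the threshold $N+s$, the extremal families, and stability results. Theorem 1 in full is therefore due to them. Their proof uses subspace spread approximations and treats $q\ge5$, $q\in\{3,4\}$ and $q=2$ separately. It takes the cases $k=2$ and $s=1$ from earlier work.

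### What is new

We prove Theorem 1 for all $q$ at once, using none of the results above. The new ingredient is a form of shifting for subspaces, a tool whose absence is noted in [1].

For a set $I=\{i_1<\dots<i_k\}$ of positive integers, put
$$\lambda_j=i_j-j,\qquad w(I)=q^{\lambda_1+\dots+\lambda_k}.$$
We identify $I$ with the sequence $0\le\lambda_1\le\dots\le\lambda_k$. A family $\mathcal S$ of $k$-sets is *shifted* if it is closed downwards in the coordinatewise order on these sequences. Its weight is $w(\mathcal S)=\sum_{I\in\mathcal S}w(I)$. We write $[n]=\{1,\dots,n\}$.

**Theorem 2 (shifting).** *For every family $\mathcal F$ of $k$-subspaces of $V$ there is a shifted family $\mathcal S\subseteq\binom{[n]}k$ with $\nu(\mathcal S)\le\nu(\mathcal F)$ and $|\mathcal F|\le w(\mathcal S)$.*

Section 2 proves this. Section 3 bounds $w(\mathcal S)$, and Section 4 treats equality.

### Theorem 1 implies (i)–(iii)

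Both constructions have $\nu\le s$, so Theorem 1 shows that the maximum is $\max(A,B)$.

By (1), both $A$ and $B$ are at most the bound in (ii). The rest of (ii) is (a) when $s\ge2$. When $s=1$ and $n=2k$, we have $A=B$.

In (iii) we have $n\ge N+s(k-1)+2$, so (b) applies if $k\ge2$. If $k=1$, the two constructions coincide.

For (i), only the equality case $(s,n)=(1,4)$ remains. Take distinct members $F_1,F_2$ and put $P=F_1\cap F_2$. Any member not containing $P$ lies in the $3$-space $F_1+F_2$. If such a member exists, every member containing $P$ meets it and so also lies in $F_1+F_2$. Thus $\mathcal F$ is contained in some $\mathcal B_q$ or some $\mathcal A_q$.

Like [1], we do not classify equality for $(s,n)=(1,2k)$ with $k\ge3$.

## 2. Proof of the shifting theorem

The construction is Kalai's algebraic shifting [8], with the generic matrix replaced by a matrix of Frobenius powers.

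**Initial sets.** For a finite set $I$ of positive integers, put $\|I\|=\sum_{i\in I}q^{i-1}$. Distinct sets have distinct values, and we order sets by this value. This is the colexicographic order.

Given an ordered basis $b_1,b_2,\dots$ of a space $E$, expand the elements of $\bigwedge^kE$ in the basis $b_I=b_{i_1}\wedge\dots\wedge b_{i_k}$. The *initial set* of a nonzero element is the first $I$ with a nonzero coefficient. For a subspace $W\le\bigwedge^kE$, let $\operatorname{in}(W)$ be the family of initial sets of its nonzero elements.

Gaussian elimination gives $|\operatorname{in}(W)|=\dim W$. Since $\|\cdot\|$ is additive over disjoint unions,
$$I\in\operatorname{in}(W),\quad J\in\operatorname{in}(W'),\quad I\cap J=\varnothing\quad\Longrightarrow\quad I\cup J\in\operatorname{in}(W\wedge W').\tag{2}$$
Here $W\wedge W'$ is the span of all wedge products. We write $W^r$ for the $r$-fold product of $W$.

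**The construction.** Let $R=\mathbb F_q[t_1,\dots,t_n]$, with fraction field $K$. Identify $V$ with the space of linear forms in $R$. For a $k$-set $I$ of positive integers, define
$$D_I(y_1,\dots,y_k)=\det\big(y_j^{\,q^{i-1}}\big)_{i\in I,\ j\in[k]} .$$
In the lexicographic order with $y_k>\dots>y_1$, its leading monomial is $\prod_j y_j^{q^{i_j-1}}$. In particular $D_I\neq0$. Linearly independent linear forms are algebraically independent, so $D_I$ is nonzero at any $k$ independent elements of $V$. Applying this with $n$ in place of $k$, we see that the $\mathbb F_q$-linear map
$$\phi:V\to K^n,\qquad \phi(v)=(v,v^q,\dots,v^{q^{n-1}}),$$
sends every basis of $V$ to a basis of $K^n$.

Fix a basis $v_1,\dots,v_k$ of each $F\in\mathcal F$, and write
$$D_I(F)=D_I(v_1,\dots,v_k),\qquad p_F=\phi(v_1)\wedge\dots\wedge\phi(v_k).$$
Let $\mathcal S$ consist of those $I$ for which the function $D_I:\mathcal F\to K$ is not a $K$-linear combination of earlier functions $D_J$. After clearing denominators, $I\notin\mathcal S$ if and only if there is a relation
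$$\sum_{\|J\|\le\|I\|}a_JD_J(F)=0\quad\text{for all }F\in\mathcal F,\qquad a_J\in R,\quad a_I\ne0.\tag{3}$$

Every $\mathbb F_q$-linear map $V\to K$, including each Frobenius power, is a $K$-linear combination of the coordinates of $\phi$. So every function $D_I$ is a combination of the $D_J$ with $J\subseteq[n]$. Hence $\mathcal S\subseteq\binom{[n]}k$.

**Step 1: the matching number.** Let $W\le\bigwedge^kK^n$ be the span of the $p_F$. The standard coordinates of $p_F$ are the $D_I(F)$ with $I\subseteq[n]$, so $\mathcal S=\operatorname{in}(W)$ by Gaussian elimination. If $\nu(\mathcal F)\le s$, then $W^{s+1}=0$, and (2) gives $\nu(\mathcal S)\le s$.

**Step 2: $\mathcal S$ is shifted.** Suppose $I\notin\mathcal S$, $i\in I$ and $i+1\notin I$. It suffices to show that $I'=(I\setminus\{i\})\cup\{i+1\}$ is not in $\mathcal S$.

In (3), substitute $t_l\mapsto t_l+ut_l^q$ for all $l$, where $u$ is a new variable. For $v\in V$, this sends $v^{q^{j-1}}$ to $v^{q^{j-1}}+u^{q^{j-1}}v^{q^j}$. By multilinearity of the determinant,
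$$D_J(F)\ \longmapsto\ \sum_{H\subseteq J}u^{\|H\|}D_{J^H}(F).$$
Here $J^H$ is obtained from $J$ by increasing each element of $H$ by one, and a term is zero if two elements collide.

Now take the coefficient of $u^{q^{i-1}}$ in the substituted relation. This is a new relation whose coefficients lie in $R$ and do not depend on $F$. Only terms with $\|H\|\le q^{i-1}$ contribute, and they satisfy
$$\|J^H\|=\|J\|+(q-1)\|H\|\le\|I\|+(q-1)q^{i-1}=\|I'\|.$$
Equality holds only for $J=I$ and $H=\{i\}$, and that term has coefficient $a_I\ne0$. Thus $I'\notin\mathcal S$.

**Step 3: $|\mathcal F|\le w(\mathcal S)$.** We count monomials in the Dickson invariants [9], as in the footprint bound [10]. The quotients $S_I$ below are Macdonald's Schur functions over $\mathbb F_q$ [11], and the partition into boxes was suggested by the $(q,t)$-binomial coefficients of [12].

Define $c_1,\dots,c_k\in\mathbb F_q[y_1,\dots,y_k]$ by
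$$P_k(X):=\prod_{y\in\operatorname{span}_{\mathbb F_q}(y_1,\dots,y_k)}(X-y)=X^{q^k}-\sum_{j=1}^kc_jX^{q^{j-1}}.$$
The product has this form by induction, since $P_k(X)=P_{k-1}(X)^q-P_{k-1}(y_k)^{q-1}P_{k-1}(X)$.

Evaluating $c_1,\dots,c_k$ at the basis of $F$ gives a point $c(F)\in K^k$. These points are distinct, because $F$ is the root set of the corresponding polynomial. By interpolation, the monomials $c^e=c_1^{e_1}\cdots c_k^{e_k}$ span the space of all functions $\mathcal F\to K$, which has dimension $|\mathcal F|$. We show that $w(\mathcal S)$ monomials suffice.

Each $y\in\{y_1,\dots,y_k\}$ satisfies $y^{q^k}=\sum_jc_jy^{q^{j-1}}$. Taking $q$-th powers repeatedly shows that every row $(y_1^{q^{i-1}},\dots,y_k^{q^{i-1}})$ is an $\mathbb F_q[c_1,\dots,c_k]$-linear combination of the first $k$ rows. Therefore
$$S_I:=D_I/D_{[k]}\in\mathbb F_q[c_1,\dots,c_k],\qquad S_{[k+1]\setminus\{j\}}=\pm c_j .$$

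Put $\langle a\rangle=(q^a-1)/(q-1)$ and $z_j=y_j^{(q-1)q^{j-1}}$. The leading $y$-monomial of $S_I$ is $\prod_jz_j^{\langle\lambda_j\rangle}$, and it increases strictly with $\|I\|$. In particular, the leading $y$-monomial of $c_j$ is $z_j\cdots z_k$, so that of $c^e$ is $\prod_jz_j^{e_1+\dots+e_j}$.

These are distinct for distinct $e$. Comparing them defines a monomial order on the $c^e$. In this order the leading monomial of $S_I$ is $c^{e(I)}$, where
$$e(I)_j=\langle\lambda_j\rangle-\langle\lambda_{j-1}\rangle,\qquad\lambda_0=0.$$

Consider the boxes
$$Q_I=\big\{e\in\mathbb Z_{\ge0}^k:\ \langle\lambda_j\rangle\le e_j+\langle\lambda_{j-1}\rangle<\langle\lambda_j+1\rangle\ \text{ for all }j\big\}.$$
They partition $\mathbb Z_{\ge0}^k$, since $e$ determines $\lambda_1\le\lambda_2\le\cdots$ successively. The box $Q_I$ has least corner $e(I)$ and size $\prod_jq^{\lambda_j}=w(I)$.

Suppose $e\in Q_I$ and $I\notin\mathcal S$. Divide (3) by $D_{[k]}(F)$ and multiply by $c(F)^{e-e(I)}$. This expresses $c^e$, as a function on $\mathcal F$, as a combination of smaller monomials. By induction along the monomial order, the $c^e$ with $e\in\bigcup_{I\in\mathcal S}Q_I$ span all functions on $\mathcal F$. Hence $|\mathcal F|\le w(\mathcal S)$. ∎

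## 3. The weight of a shifted family

By reduced echelon form, exactly $w(I)$ subspaces of $\mathbb F_q^n$ have a basis whose vectors have their last nonzero entries in positions $i_1,\dots,i_k$. In particular $w\big(\binom{[n]}k\big)={n\brack k}$. It follows that the set families
$$\mathcal A=\tbinom{[N]}k=\{\lambda:\lambda_k<sk\},\qquad \mathcal B=\big\{I\in\tbinom{[n]}k:\min I\le s\big\}=\{\lambda:\lambda_1<s\}$$
have weights $A$ and $B$. Together with Theorem 2, the next proposition proves the bounds in Theorem 1.

**Proposition 3.** *Let $\mathcal S\subseteq\binom{[n]}k$ be shifted, with $\nu(\mathcal S)\le s$. If $n<N+s$, then $w(\mathcal S)\le A$, with equality only for $\mathcal S=\mathcal A$. If $n\ge N+s$, then $w(\mathcal S)\le B$, with equality only for $\mathcal S=\mathcal B$ unless $(s,n)=(1,2k)$.*

*Proof.* The case $k=1$ is trivial. Let $k\ge2$ and use induction on $n$.

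**Case 1: $n>N+s$.** This is the usual induction for shifted families [13]. Put
$$\mathcal S_0=\{I\in\mathcal S:n\notin I\},\qquad \mathcal S_1=\{I\setminus\{n\}:n\in I\in\mathcal S\}.$$
Both are shifted. Also $\nu(\mathcal S_1)\le s$: any $s+1$ disjoint members could be extended, by distinct unused elements, to disjoint members of $\mathcal S$.

We have $w(\mathcal S)=w(\mathcal S_0)+q^{n-k}w(\mathcal S_1)$, and $\mathcal B$ splits in the same way. So induction gives $w(\mathcal S)\le B$. In case of equality, $\mathcal S_1$ consists of all $(k-1)$-subsets of $[n-1]$ meeting $[s]$. Shiftedness then gives $\mathcal S\supseteq\mathcal B$, so $\mathcal S=\mathcal B$.

**Case 2: $s=1$ and $n=2k$.** We use the averaging argument of Greene and Kleitman [14]. Take the $w(\mathcal S)$ subspaces of $\mathbb F_q^{2k}$ whose echelon positions form a member of $\mathcal S$. By shiftedness, the wedge of a basis of any such subspace is supported on $\mathcal S$. Since $\mathcal S$ is intersecting, any two of these wedges have product zero. So any two of the subspaces meet nontrivially.

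The $q^k+1$ one-dimensional $\mathbb F_{q^k}$-subspaces of $\mathbb F_{q^k}^2\cong\mathbb F_q^{2k}$ meet pairwise trivially. Every image of this collection under $GL_{2k}(\mathbb F_q)$ therefore contains at most one of our subspaces. Averaging gives $w(\mathcal S)\le{2k\brack k}/(q^k+1)=B$.

**Case 3: $s\ge2$ and $n=N+s-\delta$ with $\delta\ge0$.** Here all $\lambda_j$ are at most $m:=n-k=sk+s-1-\delta$.

*Three missing sets.* Let $X$ be a set of size $rk$. If the set of every $r$-th element of $X$ lies in $\mathcal S$, then by shiftedness $X$ is a disjoint union of $r$ members of $\mathcal S$ (compare [13]). We use this three times.

1. Taking $X=[N+1]$ shows that the sequence $(s,2s,\dots,ks)$ is not in $\mathcal S$. So every $\lambda\in\mathcal S$ has $\lambda_j<sj$ for some $j$.

2. If $\mathcal S\not\subseteq\mathcal A$, then $\{1,\dots,k-1,N+1\}\in\mathcal S$. Taking $X$ to be its complement in $[N+1]$ shows that $\alpha\notin\mathcal S$, where $\alpha_j=k-1+(s-1)j$. So $\mathcal S$ is disjoint from
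$$\mathcal M=\{\lambda\in\mathcal A:\lambda\ge\alpha\}.$$
Every $\lambda\in\mathcal M$ has $\lambda_k=sk-1$.

3. If $\mathcal S\not\subseteq\mathcal B$, then $\{s+1,\dots,s+k\}\in\mathcal S$. Its complement in $[N+1]$ shows that $(s-1,\alpha_1+s,\dots,\alpha_{k-1}+s)\notin\mathcal S$. When $\delta=0$, the map $\lambda\mapsto(s-1,\lambda_1+s,\dots,\lambda_{k-1}+s)$ is therefore a weight-preserving injection of $\mathcal M$ into $\mathcal B\setminus\mathcal S$.

*Estimates.* Describe a sequence $\lambda_1\le\dots\le\lambda_j\le h$ by its gaps $g_i=\lambda_{i+1}-\lambda_i$, where $\lambda_{j+1}=h$. Its weight is $q^{jh}\prod_iq^{-ig_i}$. So all such sequences together have weight at most $\gamma_jq^{jh}$, where $\gamma_j=\prod_{i=1}^j(1-q^{-i})^{-1}$. Note that $\gamma_1\le2$.

We measure weights in units of $L=\gamma_{k-1}q^{k(sk-1)}$ and use the identity
$$j(sj-1)+(k-j)m=k(sk-1)-(k-j)\big(s(j-1)+\delta\big).$$
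First,
$$A\le \frac{L}{1-2^{-k}},\qquad B\le2q^{s-1}\gamma_{k-1}q^{(k-1)m}\le2^{1-(k-1)\delta}L.\tag{4}$$

Next let $\mathcal C=\mathcal S\setminus(\mathcal A\cup\mathcal B)$. By item 1, each $\lambda\in\mathcal C$ has $\lambda_j<sj$ for some $1<j<k$. In particular $\mathcal C$ is empty if $k=2$. Also $sk\le\lambda_k\le m$, which leaves at most $s$ values for $\lambda_k$. So a given $j$ contributes weight at most
$$\gamma_jq^{j(sj-1)}\,(2q^m)^{k-j}(1-2^{-s})\le(1-2^{-s})\,2^{-(k-j)(s(j-1)+\delta-1)}L.$$
The coefficient of $L$ is largest at $s=2$, and $(k-j)(2j-3+\delta)\ge k-2+\delta$. Summing over $j$ gives
$$w(\mathcal C)\le\tfrac34(k-2)\,2^{2-k-\delta}L\le\tfrac38\,2^{-\delta}L.\tag{5}$$

Finally, let $g_1,\dots,g_{k-1}$ be independent geometric variables with $\Pr(g_i\ge a)=q^{-ia}$. By the gap description, $w(\mathcal M)/L$ is the probability that
$$g_j+\dots+g_{k-1}\le(s-1)(k-j)\quad\text{for all }j.$$
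This probability is smallest at $q=s=2$, so we bound it there. For $k=2$ it equals $\frac34$. For $k\ge3$ it suffices that $g_1+g_2\le2$ and that $g_i\le1$ for all $i\ge2$. This has probability at least
$$\tfrac34\cdot\tfrac78+\tfrac3{16}\cdot\tfrac34-\sum_{i\ge3}4^{-i}=\tfrac{51}{64}-\tfrac1{48}>0.77 .$$
Thus
$$w(\mathcal M)\ge\tfrac34L\quad(k=2),\qquad w(\mathcal M)>0.77L\quad(k\ge3).\tag{6}$$

*Conclusion for $\delta=0$.* By (1) we have $A<B$, so we may assume that $\mathcal S$ is contained in neither $\mathcal A$ nor $\mathcal B$. Items 2 and 3 give
$$w(\mathcal S)\le B+\big(A+w(\mathcal C)-2w(\mathcal M)\big).$$
By (4)–(6) the bracket is negative: $\frac43<\frac32$ for $k=2$, and $\frac87+\frac38<1.54$ for $k\ge3$.

*Conclusion for $\delta\ge1$.* We may assume $\mathcal S\not\subseteq\mathcal A$. Item 2 gives
$$w(\mathcal S)\le A+\big(w(\mathcal B\setminus\mathcal A)+w(\mathcal C)-w(\mathcal M)\big).$$
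For $k\ge3$ the bracket is negative by (4)–(6), since $\frac12+\frac3{16}<0.77$. For $k=2$ it is negative because
$$w(\mathcal B\setminus\mathcal A)\le\langle s\rangle(q^{2s}+\dots+q^{3s-2})<\langle s\rangle q^{3s-1}=w(\mathcal M).\qquad∎$$

## 4. The extremal families

We use the Kruskal–Katona theorem in Lovász's form, with its equality case ([15, Exercise 13.31(b)]; see also [16, Theorem 1]). Applied to successive shadows, it gives the following statement.

> **(KK)** Let $a\ge r>k\ge1$ be integers. Suppose a family of at least $\binom ar$ sets of size $r$ has at most $\binom ak$ distinct $k$-subsets of its members. Then it consists of all $r$-subsets of an $a$-set.

Let $\mathcal F$ attain the bound in Theorem 1, with $(s,n)\ne(1,2k)$. Take $W$ and $\mathcal S$ as in Section 2, so that $W^{s+1}=0$. By Proposition 3, $\mathcal S=\mathcal A$ in case (a) and $\mathcal S=\mathcal B$ in case (b). In each case we take initial sets again, now in a basis adapted to $\mathcal F$.

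**Case (a).** Here $s\ge2$. It suffices to show that the members of $\mathcal F$ span a space of dimension at most $N$. Suppose not, and choose independent vectors $b_1,\dots,b_{N+1}$, each lying in some member.

Let $\pi:K^n\to K^{N+1}$ be the projection onto the first $N+1$ coordinates, extended to exterior powers. Since $\operatorname{in}(W)=\mathcal A$, the map $\pi$ is injective on $W$. The vectors $\pi\phi(b_i)$ form a basis of $K^{N+1}$, because $D_{[N+1]}(b_1,\dots,b_{N+1})\neq0$.

Let $\mathcal H=\operatorname{in}(\pi W)$ in this basis. Then $|\mathcal H|=\binom Nk$, and $\nu(\mathcal H)\le s$ by (2). If $b_i\in F$, every set in the support of $\pi p_F$ contains $i$. So $\mathcal H$ covers $[N+1]$.

A random partition of $[N+1]$ into $k$-sets has on average $(s+1)\binom Nk/\binom{N+1}k=s$ parts in $\mathcal H$. It never has more, so it always has exactly $s$. Hence, if a $k$-set $I$ is not in $\mathcal H$, all $k$-subsets of its complement are in $\mathcal H$.

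There are $\binom N{k-1}=\binom N{sk}$ such complements, each of size $sk>k$. By (KK) they are all the $sk$-subsets of an $N$-set $X$. Then $\mathcal H=\binom Xk$, which does not cover $[N+1]$. This is a contradiction.

**Case (b).** Here $n-sk>k$. Let $\mathcal U$ be the family of direct sums of $s$ members of $\mathcal F$. Then $W^s$ is spanned by the vectors $p_U$ for $U\in\mathcal U$, defined in the same way as $p_F$. Every $sk$-subset of $[n]$ containing $[s]$ is a disjoint union of $s$ members of $\mathcal B$. So (2) gives
$$\dim W^s\ge\binom{n-s}{n-sk}.$$

Put $Z=\bigcap_{U\in\mathcal U}U$. The annihilators of the spaces $U$ span the annihilator of $Z$. So $V$ has a basis $b_1,\dots,b_n$ in which each of the first $n-\dim Z$ coordinates vanishes on some $U\in\mathcal U$.

Take initial sets in the basis $\phi(b_1),\dots,\phi(b_n)$, and let $\mathcal G$ consist of the complements in $[n]$ of the members of $\operatorname{in}(W^s)$. If coordinate $i$ vanishes on $U$, no set in the support of $p_U$ contains $i$. So $\mathcal G$ covers at least $n-\dim Z$ points.

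By (2), no member of $\mathcal G$ contains a member of $\operatorname{in}(W)$. Hence the members of $\mathcal G$ have at most $\binom nk-\dim W=\binom{n-s}k$ distinct $k$-subsets. By (KK), $\mathcal G$ covers exactly $n-s$ points. Therefore $\dim Z\ge s$.

A $k$-subspace that meets $Z$ nontrivially meets every $U\in\mathcal U$ nontrivially, so adding it to $\mathcal F$ keeps $\nu\le s$. By maximality it already lies in $\mathcal F$. Thus $\mathcal F$ contains a family $\mathcal B_q$, and equals it because $|\mathcal F|=B$. This completes the proof of Theorem 1. ∎
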